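\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{Short Proofs for the Median and Small Parsimony Problems\\ on RNA Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Motivation:}
Ancestral RNA secondary structures can be inferred by parsimony once a distance
between structures is chosen. Marchand, Anselmetti, Lafond and Ouangraoua
introduced the Internal-Leafset (IL) distance, which compares loops. They proved
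that an IL median of $p$ structures of length $n$ can be computed in time
$O(pn^3)$ if it must use only input loops, and in time $O(pn^5)$ in general.
Their proof encodes structures as set partitions and, in the general case, solves
independent set problems inside a dynamic program.\\
\textbf{Results:}
We prove both statements with one short argument, which consists of deleting the
root of an RNA tree and looking at the forest that remains. It needs neither the
encoding nor the subroutine, and it gives time $O(n^3+pn)$ in both cases. We also
derive the other theorem of that paper, on small parsimony under the
Robinson-Foulds distance, from a single inequality on cuts.
\end{abstract}

\section{Introduction}

The function of a non-coding RNA depends on how it folds, and related RNAs often
keep a similar secondary structure while their sequences diverge. To follow the
history of an RNA family, one would therefore like to reconstruct the structures
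of its ancestors.

For sequences, parsimonious reconstruction goes back to \citet{fitch} and
\citet{sankoff}. For RNA, \citet{bradley} gave a likelihood method that includes
structural changes, and \citet{tremblay} gave a parsimony method that infers
sequences under structural constraints. \citet{marchand} applied parsimony to the
structures themselves, represented as ordered trees. Their Median Problem asks
for one tree closest in total to $p$ given trees. Their Small Parsimony Problem
asks for one tree at each ancestor of a phylogeny. Trees are compared either by
their base pairs, with the Robinson-Foulds (RF) distance, or by their loops, with
the Internal-Leafset (IL) distance.

The main theorem of \citet[Theorem~1]{marchand} states that an IL median can be
found in time $O(pn^3)$ when all its loops must occur in the input, and in time
$O(pn^5)$ without this constraint. Their proof, the only one we know of, has four
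stages. It establishes a bijection between RNA trees and certain partitions of
the positions. It optimizes over partitions in the constrained case. It extends
this optimization to the unconstrained case by repeated calls to an algorithm for
maximum weight independent sets in interval graphs \citep{hsiao}. Finally, it
argues that some optimal partition keeps the two end positions together, so that
it corresponds to a tree.

In this article, we work with the trees directly. The root of a tree can have
exponentially many different loops, but all those absent from the input have the
same cost, and no loop costs more. If we charge the root this default cost, what
lies below it is an arbitrary forest, and a best forest is easy to compute. It
remains only to try the input loops one by one. The bijection, the subroutine and
the final argument all disappear, and the constrained problem is the case of an
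infinite default cost. The running time becomes $O(n^3+pn)$.

Several ingredients come from earlier work. The additive cost of a median, the
common cost of absent loops, and the summation over the gaps of an input loop are
due to \citet{marchand}. Keeping separate tables for closed and for arbitrary
substructures is the classical scheme of RNA folding \citep{nussinov,zuker}. Our
contribution is the observation that this scheme, with a default cost for the
root, proves the whole theorem.

Section~\ref{sec:median} treats the IL medians. Section~\ref{sec:sp} gives an
independent short proof of the RF small parsimony theorem
\citep[Theorem~2]{marchand}. Complete proofs are in the Appendix. The only result
they quote is linear-time sorting of strings.

\section{Preliminaries}

Apart from forests, the notions below are those of \citet{marchand}. We write
$[i,j]=\{i,\dots,j\}$, which is empty if $j<i$. A minimum over the empty set is
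$\infty$. Running times count arithmetic operations and array accesses at unit
cost.

\subsection{RNA Trees and Forests}

\begin{definition}[RNA tree]
For $i<j$, an \emph{RNA tree on $[i,j]$} is an ordered rooted tree whose leaves
are $i,\dots,j$ from left to right, and in which the first and last children of
every internal node are two distinct leaves. These two leaves form the
\emph{base pair} of the node. The set of all its children that are leaves is its
\emph{internal leafset} (IL).
\end{definition}

We write $\BP(T)$ and $\IL(T)$ for the sets of base pairs and of ILs of a tree
$T$. The ILs of $T$ partition its leaves. A secondary structure of length $n$ is
an RNA tree on $L=[0,n+1]$, whose root carries the artificial pair $(0,n+1)$.

\begin{definition}[Forest]
A \emph{forest on $[i,j]$} is a sequence of RNA trees and isolated leaves whose
leaves, read from left to right, are $i,\dots,j$. It is \emph{full} if it has no
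isolated leaf. The empty interval has one forest, which is empty and full.
\end{definition}

\subsection{Distances Between RNA Trees}

For two RNA trees on $L$, let
\[
d_{\IL}(T,T')=|\IL(T)\,\Delta\,\IL(T')|,\qquad
d_{\RF}(T,T')=|\BP(T)\,\Delta\,\BP(T')|.
\]
The RF distance is usually defined through the sets of leaves below internal
nodes. The two definitions agree, since the leaves below the node with base pair
$(i,j)$ form the interval $[i,j]$.

\subsection{Median and Small Parsimony Problems}

Fix RNA trees $T_1,\dots,T_p$ on $L$, and let $\I=\bigcup_{k}\IL(T_k)$ be the set
of \emph{input ILs}.

\begin{problem}[IL\_NC and IL\_ILC Median]\leavevmode\\
\textbf{Input:} The trees $T_1,\dots,T_p$.\\
\textbf{Output:} An RNA tree $M$ on $L$ minimizing $\sum_k d_{\IL}(T_k,M)$. In
the unconstrained version (NC), all trees are admissible. In the IL-constrained
version (ILC), only trees with $\IL(M)\subseteq\I$ are admissible.
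\end{problem}

\begin{problem}[RF\_NC Small Parsimony]\leavevmode\\
\textbf{Input:} A rooted phylogeny $\mathbb{T}$ with node set $V$ and arbitrary
degrees, whose $p$ leaves carry $T_1,\dots,T_p$.\\
\textbf{Output:} An RNA tree $T_u$ on $L$ for each internal node $u$, minimizing
the sum of $d_{\RF}(T_u,T_v)$ over the edges $uv$ of $\mathbb{T}$.
\end{problem}

\section{Computational Complexity of the IL Medians}
\label{sec:median}

For $I\subseteq L$, let $m(I)$ be the number of input trees having $I$ as an IL.
Set the \emph{default cost} to $\mu=p$ for IL\_NC and to $\mu=\infty$ for
IL\_ILC, and define
\[
\cost(I)=
\begin{cases}
p-2m(I) & \text{if } I\in\I,\\
\mu & \text{otherwise.}
\end{cases}
\]
In both versions, $\cost(I)\le\mu$ for every $I$. The cost of a tree or forest is
the sum of the costs of the ILs of its internal nodes. Isolated leaves contribute
nothing.

\begin{lemma}[Medians as cheapest trees]\label{lem:cost}
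In both versions, the medians are exactly the RNA trees on $L$ of minimum cost,
and this minimum is finite.
\end{lemma}

\subsection*{One Algorithm for the IL\_ILC and IL\_NC Median Problems}

For an interval $[i,j]\subseteq L$, let
\begin{itemize}
\item $t[i,j]$ be the minimum cost of an RNA tree on $[i,j]$, where $i<j$;
\item $f[i,j]$ be the minimum cost of a full forest on $[i,j]$;
\item $g[i,j]$ be the minimum cost of any forest on $[i,j]$.
\end{itemize}
Both $f$ and $g$ are $0$ on empty intervals. For $I=\{a_1<\dots<a_r\}$, put
\[
h(I)=\sum_{s=1}^{r-1} f[a_s+1,\,a_{s+1}-1],
\]
the cost of filling the gaps of $I$ with full forests. Let $\I_{i,j}$ be the set
of input ILs with minimum $i$ and maximum $j$. The algorithm evaluates the
following recurrences, the first for $i<j$ and the other two for $i\le j$:
\begin{align}
t[i,j]&=\min\Bigl\{\mu+g[i+1,j-1],\
        \min_{I\in\I_{i,j}}\bigl(\cost(I)+h(I)\bigr)\Bigr\},\label{eq:t}\\
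f[i,j]&=\min_{i<k\le j}\bigl(t[i,k]+f[k+1,j]\bigr),\label{eq:f}\\
g[i,j]&=\min\Bigl\{g[i+1,j],\
        \min_{i<k\le j}\bigl(t[i,k]+g[k+1,j]\bigr)\Bigr\}.\label{eq:g}
\end{align}
The first term of~\eqref{eq:t} charges $\mu$ to the root without checking whether
its IL occurs in the input. This can only overcharge, and whenever it does, the
second term offers the correct cost.

\begin{theorem}\label{thm:median}
Given $p$ RNA trees on $[0,n+1]$, an IL\_ILC median and an IL\_NC median can each
be computed in time $O(n^3+pn)$. In particular, the respective bounds $O(pn^3)$
and $O(pn^5)$ hold.
\end{theorem}

\citet{marchand} note that their result extends to the RF distance under the ILC
constraint, and so does ours. Take $\mu=\infty$ and, for $I\in\I$, let $m(I)$
count the input trees containing the pair $(\min I,\max I)$. The proof of
Lemma~\ref{lem:cost} then applies with base pairs in place of ILs. The counts can
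be tabulated in time $O(n^2+pn)$, and the recurrences are unchanged.

\section{Computational Complexity of RF Small Parsimony}
\label{sec:sp}

Following \citet{feijao}, \citet{marchand} run the Fitch-Hartigan algorithm on
each base pair separately, preferring absence at the root. Two inductions along
the phylogeny then show that the results are compatible. We keep the separate
treatment of pairs and the preference for absence. We replace the inductions, and
the appeal to the optimality of Fitch-Hartigan, by an uncrossing argument that is
standard for isolating cuts \citep{dahlhaus,li}.

Two distinct pairs $(i,j)$ and $(k,l)$ \emph{conflict} unless
$[i,j]\cap[k,l]=\emptyset$, or $i<k<l<j$, or $k<i<j<l$. A set of pairs in $L$ is
of the form $\BP(T)$ for an RNA tree $T$ on $L$ exactly when it contains
$(0,n+1)$ and has no conflict. Indeed, such sets are the well-parenthesized
dot-bracket strings enclosed in one outer pair, and parsing the string gives $T$
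in time $O(n)$.

For $X\subseteq V$, let $\delta(X)$ be the number of edges of $\mathbb{T}$ with
exactly one end in $X$. Call $X$ \emph{feasible} for a pair $b$ if the leaves of
$\mathbb{T}$ in $X$ are exactly those whose tree contains $b$. With $N=|V|+1$,
choose a feasible set $X_b$ minimizing
\[
\varphi(X)=N\,\delta(X)+|X|.
\]
Since $0\le|X|<N$, the set $X_b$ also minimizes $\delta$ among the feasible sets.

\begin{lemma}[Conflicting pairs never meet]\label{lem:disjoint}
If $b$ and $c$ conflict, then $X_b\cap X_c=\emptyset$.
\end{lemma}

We can therefore place each pair $b$ at the nodes of $X_b$, which gives the
following.

\begin{theorem}\label{thm:sp}
An optimal solution of RF\_NC Small Parsimony can be computed in time $O(pn|V|)$.
\end{theorem}

\section{Conclusion}

Both IL median problems reduce to an ordinary folding recursion, because loops
outside a short list share one cost and no loop costs more. For RF small
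parsimony, the compatibility of the ancestral base pairs is a general property of
smallest minimum cuts. Neither argument settles small parsimony under the IL
distance, which \citet{marchand} left open. There the loops at each ancestor must
cover every position, so they cannot be chosen one at a time.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:cost}}

Since $|A\,\Delta\,B|=|A|+|B|-2|A\cap B|$,
\[
\sum_k d_{\IL}(T_k,M)=\sum_k|\IL(T_k)|+\sum_{I\in\IL(M)}\bigl(p-2m(I)\bigr).
\]
The first sum on the right does not depend on $M$, and the second is the cost of
$M$ whenever $M$ is admissible. Inadmissible trees have infinite cost, and $T_1$
is admissible. \qed

\subsection*{Proof of Theorem~\ref{thm:median}}

\emph{Recurrences.}
A nonempty forest on $[i,j]$ starts either with the isolated leaf $i$, which is
forbidden in a full forest, or with a tree on some $[i,k]$. The rest is any
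forest of the same kind on the remaining interval. This proves~\eqref{eq:f}
and~\eqref{eq:g}.

For~\eqref{eq:t}, let $I$ range over all sets with minimum $i$ and maximum $j$.
A tree on $[i,j]$ whose root has IL $I$ is obtained by choosing, independently,
one full forest between each two consecutive elements of $I$. Its least possible
cost, not counting the root, is thus $h(I)$. Also, deleting the root and the
leaves $i,j$ is a bijection from the trees on $[i,j]$ to the forests on
$[i+1,j-1]$. Hence
\[
t[i,j]=\min_I\bigl(\cost(I)+h(I)\bigr)
\qquad\text{and}\qquad
g[i+1,j-1]=\min_I h(I).
\]
By the second equality, the right side of~\eqref{eq:t} is the minimum of the
terms $\mu+h(I)$ for all $I$ and the terms $\cost(I)+h(I)$ for $I\in\I_{i,j}$.
Since $\cost(I)\le\mu$, with equality outside $\I$, the smallest term for each
$I$ is $\cost(I)+h(I)$. The first equality now gives~\eqref{eq:t}.

\medskip\noindent\emph{Running time.}
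The ILs of the input trees, written as increasing lists, have total length
$p(n+2)$. Strings of total length $\ell$ over an alphabet of $\sigma$ consecutive
integers can be sorted lexicographically in time $O(\ell+\sigma)$
\citep[Section~3.2]{aho}. Sorting the lists and grouping equal ones gives the
numbers $m(I)$ and the sets $\I_{i,j}$ in time $O(n^2+pn)$.

Fill the tables by increasing $j-i$, computing $t[i,j]$ before $f[i,j]$ and
$g[i,j]$. Recurrences~\eqref{eq:f} and~\eqref{eq:g} take time $O(n)$ for each of
$O(n^2)$ entries. Each $I\in\I$ occurs in~\eqref{eq:t} for just one pair $(i,j)$,
where it takes time $O(|I|)$, so~\eqref{eq:t} takes time $O(n^2+pn)$ in total.
Following the minimizing choices back from $t[0,n+1]$ builds, within the same
time bound, a tree whose cost is at most $t[0,n+1]$, because no IL costs more
than it was charged. By Lemma~\ref{lem:cost}, this tree is a median. \qed

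\subsection*{Proof of Lemma~\ref{lem:disjoint}}

Write $X=X_b$ and $Y=X_c$. No input tree contains both pairs, so no leaf of
$\mathbb{T}$ lies in $X\cap Y$. Thus $X\setminus Y$ is feasible for $b$ and
$Y\setminus X$ is feasible for $c$. Let $z=\mathbf{1}_X-\mathbf{1}_Y$. An edge
$uv$ contributes $|z(u)-z(v)|$ to $\delta(X\setminus Y)+\delta(Y\setminus X)$.
By the triangle inequality, it contributes at least as much to
$\delta(X)+\delta(Y)$. Together with the minimality of $X$ and $Y$, this gives
\[
\varphi(X)+\varphi(Y)\le\varphi(X\setminus Y)+\varphi(Y\setminus X)
\le\varphi(X)+\varphi(Y)-2|X\cap Y|,
\]
so $X\cap Y=\emptyset$. \qed

\subsection*{Proof of Theorem~\ref{thm:sp}}

We have $X_{(0,n+1)}=V$, as this is the only feasible set with $\delta=0$. With
Lemma~\ref{lem:disjoint}, it follows that $\{b: u\in X_b\}$ is the set of base
pairs of an RNA tree on $L$ for every $u\in V$. At a leaf, this is the given
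tree. Any assignment of trees has total cost
\[
\sum_b\delta\bigl(\{u: b\in\BP(T_u)\}\bigr)\ \ge\ \sum_b\delta(X_b),
\]
because each set on the left is feasible for $b$. Our assignment attains this
bound.

If $b$ is in no input tree, then $X_b=\emptyset$. For each of the $O(pn)$ other
pairs, we find $X_b$ by the dynamic program of \citet{sankoff}. For
$a\in\{0,1\}$, let $s_u(a)$ be the minimum of $\varphi$, restricted to the
subtree rooted at $u$, over feasible sets $X$ with $\mathbf{1}_X(u)=a$. At a
leaf, $s_u(a)=a$ if $a$ is the observed state of $b$, and $s_u(a)=\infty$
otherwise. At an internal node,
\[
s_u(a)=a+\sum_{v\text{ child of }u}\min\{s_v(a),\ N+s_v(1-a)\}.
\]
Storing each input tree as an array of pairing partners, we compute these values
and trace back $X_b$ in time $O(|V|)$ per pair. Building the trees takes time
$O(n)$ per node, so the total is $O(pn|V|)$. \qed

\end{document}
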